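\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathbb{B}}

\title[Equality and stability in the B\'ezout type inequality]{Remainder, equality and stability in the B\'ezout type inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen Xiao's B\'ezout type inequality for mixed volumes to a sharp inequality with a remainder term, whose coefficient is best possible. We deduce all cases in which the optimal B\'ezout constant is attained, for arbitrary convex bodies and multiplicities, and we prove stability with optimal exponents. The main tool is the Okounkov body of a generic complete intersection flag.
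\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivation}
The Bernstein--Kushnirenko--Khovanskii theorem turns bounds on intersection numbers into inequalities between mixed volumes. B\'ezout's bound leads in this way to the following quantity. Fix $r\geq2$ and positive integers $a_1,\dots,a_r$ with $m:=a_1+\dots+a_r\leq n$. For convex bodies (non-empty compact convex sets) $K_1,\dots,K_r,D\subset\R^n$, put
\begin{equation*}
\beta=\beta(K_1,\dots,K_r;D)=\frac{V(K_1^{a_1},\dots,K_r^{a_r},D^{n-m})\vol(D)^{r-1}}{\prod_{i=1}^rV(K_i^{a_i},D^{n-a_i})}.
\end{equation*}
We always assume that $\dim D=n$ and $\dim K_i\geq a_i$, since otherwise the numerator vanishes.

When all $a_i=1$, Soprunov and Zvavitch \cite{SZ} showed that $\beta\leq1$ if $D$ is a simplex, and that $\beta\leq r^r/r!$ if the $K_i$ are zonoids. Langharst and Wang \cite{LW} recently proved that the first property characterizes simplices. For arbitrary bodies and multiplicities, Xiao \cite[Theorem 1.1]{Xiao} deduced from the reverse Khovanskii--Teissier inequality of \cite{LX} that
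\begin{equation}\label{eq xiao}
\beta\leq\prod_{i\neq k}\binom{n}{a_i}\qquad\text{for every }k.
\end{equation}
Bounds independent of $n$, for $a_i=1$, were given in \cite{BGL,Nd}. Several results point to the constant
\begin{equation*}
c_a=\frac{(m!)^{r-1}}{\prod_{i=1}^r(m-a_i)!}=\binom{m}{a_1,\dots,a_r}^{-1}\prod_{i=1}^r\binom{m}{a_i}.
\end{equation*}
The inequality $\beta\leq c_a$ is due to Ndiaye \cite{Nd} for $m=n$, and to Hu and Xiao \cite{HX} for $r=2$. When $\dim K_i=a_i$ for all $i$, it is the sharp local Loomis--Whitney inequality of \cite{AAGJV,MNZ}, whose equality cases are treated in \cite{AGM}. See \cite{HMWX} for related inequalities on volume polynomials.

The bare bound $\beta\leq c_a$ is within reach of the methods of \cite{Xiao,Nd}, applied on a complete intersection. Our subject is the difference $c_a-\beta$: how large it must be, when it vanishes, and what its smallness implies. For general $K_i$, the results we know concern $r=2$. For $a=(1,1)$ the bound is Fenchel's inequality, which has a classical refinement (see \cite{FGM}). Here equality forces $K_1,K_2$ to be segments \cite{Szu}, and the planar case is discussed in \cite{AFO}. For $r=2$ and $m=n$, Jiang and Li \cite{JL} proved strictness for ample divisors, and Artstein-Avidan, Chor and Ostrover \cite{ACO} found a sharp remainder proportional to $\vol(K_1)^{a_1/n}\vol(K_2)^{a_2/n}$. That remainder vanishes as soon as one $K_i$ has empty interior, so it does not locate the cases of equality.

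\subsection{Main Result}
Our remainder is the Alexandrov--Fenchel quotient
\begin{equation*}
\theta_k=\frac{V(K_k^{a_k-1},D^{n-a_k+1})\,V(K_k^{a_k+1},D^{n-a_k-1})}{V(K_k^{a_k},D^{n-a_k})^2}\in[0,1].
\end{equation*}
It vanishes exactly when $\dim K_k=a_k$.

\begin{thrm}\label{main thrm}
For every $1\leq k\leq r$,
\begin{equation}\label{eq main}
\beta\leq c_a\left(1-\frac{m-a_k}{(a_k+1)(m-a_k+1)}\,\theta_k\right).
\end{equation}
For all $n$, $a$ and $k$, both $c_a$ and the coefficient of $\theta_k$ are best possible. If $r=2$, then moreover
\begin{equation}\label{eq profile}
\beta\leq c_a\int_0^1a_1(1-t)^{a_1-1}(1-\varepsilon t)^{a_2}\,dt,\qquad \varepsilon=1-(1-\theta_1)^{1/(a_2+1)},
\end{equation}
and the right side is the least continuous function of $\theta_1\in[0,1]$ that bounds $\beta$.
\end{thrm}

To describe the extremal bodies, let $E$ be an $m$-dimensional linear subspace and $Q\subset D\cap E$ an $m$-dimensional convex body. Let $P$ be the orthogonal projection of $D$ to $E^\perp$, and for $x\in P$ put
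\begin{equation*}
D_x=\{y\in E: x+y\in D\},\qquad \lambda(x)=\max\{t\in[0,1]:x\in(1-t)P\}.
\end{equation*}
We call $D$ a \emph{roof body over $Q$} if $D_x$ is a translate of $\lambda(x)Q$ for every interior point $x$ of $P$. For $m=n$ this means $D=Q$. Examples are iterated pyramids over $Q$, and $\conv(Q\cup P)$ when $0\in Q\cap P$. By Lemma \ref{lem roof},
\begin{equation}\label{eq roof}
V(Q^m,D^{n-m})\leq\vol(D),
\end{equation}
with equality exactly when $D$ is a roof body over $Q$.

A \emph{frame} is a family of subspaces $E_1,\dots,E_r$ with $\dim E_i=a_i$ whose sum is direct. A \emph{product} in this frame is a sum $Q_1+\dots+Q_r$ of convex bodies $Q_i\subset E_i$ with $\dim Q_i=a_i$.

\begin{thrm}\label{thrm equality}
We have $\beta=c_a$ if and only if there is a frame $E_1,\dots,E_r$ such that, up to translations, $K_i\subset E_i$ for all $i$ and $D$ is a roof body over a product in this frame.
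\end{thrm}

For the stability statement, put
\begin{equation*}
\rho_i=V(K_i^{a_i},D^{n-a_i})/V(K_i^{a_i-1},D^{n-a_i+1}).
\end{equation*}
When $D$ is in John position, $\rho_i$ is comparable to the $a_i$-th longest semi-axis of the John ellipsoid of $K_i$.

\begin{thrm}\label{thrm stability}
Order the multiplicities so that $a_1=\max_i a_i$, and put
\begin{equation*}
\chi=n-m+1+\sum_{i=2}^r\frac{a_i+1}{2}.
\end{equation*}
There are $C,\delta_0>0$, depending only on $n$, with the following property. If $\beta\geq(1-\delta)c_a$ and $0<\delta\leq\delta_0$, then there is a frame $E_1,\dots,E_r$ such that, after translating the bodies:
\begin{enumerate}
\item[(i)] $K_i\subset E_i+C\delta\rho_i(D-D)$ for every $i$;
\item[(ii)] some product $Q\subset D$ in this frame satisfies
\[V(Q^m,D^{n-m})\geq(1-C\delta^{1/\chi})\vol(D);\]
\item[(iii)] if $m=n$, some product $Q'$ in this frame satisfies
\[\vol(D\triangle Q')\leq C\delta\vol(D).\]
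\end{enumerate}
For all $n$ and $a$, none of the three exponents of $\delta$ can be increased.
\end{thrm}

\subsubsection{Application}
For $a_i=1$, simplices are the bodies $D$ with the smallest B\'ezout constant \cite{LW}. We obtain the other end of the range, for all multiplicities.

\begin{cor}\label{main cor}
A body $D$ satisfies $\sup_{K_1,\dots,K_r}\beta=c_a$ if and only if a translate of $D$ is a roof body over a product in some frame. In particular, for $a_1=\dots=a_r=1$ the largest constant $r^r/r!$ occurs exactly for roof bodies over $r$-dimensional parallelotopes.
\end{cor}

For $a=(1,1)$, Szusterman \cite{Szu} noted that the cross-polytope was the only known maximizer. By the corollary, the maximizers are all the roof bodies over parallelograms.

Let us indicate where the methods come from. Okounkov bodies \cite{LM} of complete intersection flags were used by Jiang and Li \cite{JL} to prove the reverse Khovanskii--Teissier inequality. We take the flag to be generic and differentiate in its parameters, a device from \cite{EKL} that was applied to infinitesimal Okounkov bodies in \cite{FL}. The body is then anti-blocking, and the remainder comes from the decay of its sections. Theorem \ref{main thrm} reduces stability to the case $\dim K_i=a_i$, where we make quantitative the argument by Berwald's inequality of \cite{AAGJV,MNZ}.

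\subsection{Organization}
Section \ref{sec prel} collects facts on roof bodies and on the Loomis--Whitney inequality. Section \ref{sec proof} contains the proofs. All claims of optimality are proved in Section \ref{sec optimal}.

\section{Preliminaries}\label{sec prel}

We write $|\cdot|$ for the volume in the relevant subspace; in dimension zero a point has volume $1$. We put $d=n-m$ and $[l]=\{1,\dots,l\}$. The letters $c,C$ denote positive constants depending only on $n$, and $\asymp$ means equality up to such factors.

\subsection{Mixed volumes}
We refer to \cite{Sch} for the basic theory. If $L_1,\dots,L_m$ lie in an $m$-dimensional subspace $E$, and $P$ is the projection of $D$ to $E^\perp$, then by \cite[Theorem 5.3.1]{Sch}
\begin{equation}\label{eq proj}
\binom nm V(L_1,\dots,L_m,D^{d})=|P|\,V_E(L_1,\dots,L_m).
\end{equation}
For a function $g\geq0$ on $P$ and an integer $q\geq0$ put
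\begin{equation*}
I_q(g)=\binom{d+q}{d}\frac1{|P|}\int_Pg^q .
\end{equation*}
Berwald's inequality \cite{Ber} states that, for concave $g$, the sequence $I_q(g)^{1/q}$, $q\geq1$, is non-increasing. Since $|\{\lambda\geq t\}|=(1-t)^d|P|$, we have $I_q(\lambda)=1$.

\begin{lem}\label{lem roof}
Inequality \eqref{eq roof} holds, with equality exactly when $D$ is a roof body over $Q$. In that case, for $0\leq j\leq m$ and $L_1,\dots,L_j\subset E$,
\begin{equation}\label{eq lift}
\binom nm V(L_1,\dots,L_j,D^{n-j})=|P|\,V_E(L_1,\dots,L_j,Q^{m-j}).
\end{equation}
\end{lem}

\begin{proof}
If $x=(1-t)x'$ and $y'\in D_{x'}$, then $D_x\supset tQ+(1-t)y'$. Thus $D_x$ contains a translate of $\lambda(x)Q$. By \eqref{eq proj},
\[V(Q^m,D^d)=\int_P|\lambda(x)Q|\,dx\leq\int_P|D_x|\,dx=|D|.\]
Both integrands are positive and continuous in the interior of $P$, which gives the equality case. For a roof body and $L\subset E$ we have $|D+L|=\int_P|\lambda(x)Q+L|\,dx$. Expanding both sides, using $I_q(\lambda)=1$ and polarizing in $L$ gives \eqref{eq lift}.
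\end{proof}

Now let $E_1,\dots,E_r$ be an orthogonal frame with sum $E$, and let $\pi_i$ be the orthogonal projection with kernel $E_i$. By the Brunn--Minkowski inequality, the functions
\begin{equation*}
f(x)=|D_x|^{1/m},\qquad g_i(x)=|\pi_iD_x|^{1/(m-a_i)}
\end{equation*}
are concave on $P$. If $L_i\subset E_i$ has dimension $a_i$, the projection formula gives
\begin{equation}\label{eq flat}
\beta(L_1,\dots,L_r;D)=\frac{d!\,(n!)^{r-1}}{\prod_i(n-a_i)!}\cdot\frac{|P|\,|D|^{r-1}}{\prod_i|\pi_iD|}
=c_a\,\frac{I_m(f)^{r-1}}{\prod_iI_{m-a_i}(g_i)}.
\end{equation}

\subsection{The Loomis--Whitney inequality}
Let $M$ be a convex body with non-empty interior in the orthogonal sum $E_1\oplus\dots\oplus E_r$. Let $M_u\subset\pi_1M$ be its section over $u\in E_1$.

\begin{lem}\label{lem sliced}
We have
\begin{equation}\label{eq sliced}
|M|^r\leq\int_{E_1}|M_u|^2\,du\cdot\prod_{i=2}^r|\pi_iM|.
\end{equation}
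In particular, the Loomis--Whitney inequality $|M|^{r-1}\leq\prod_{i=1}^r|\pi_iM|$ holds.
\end{lem}

\begin{proof}
The second claim follows from the first, since $|M_u|\leq|\pi_1M|$. We integrate over the set where $|M_u|>0$. There $|M_u|^{r-2}\leq\prod_{i\geq2}|\pi_iM_u|$, trivially for $r=2$ and by induction otherwise. Two applications of H\"older's inequality give
\begin{gather*}
\int|M_u|^{\frac{r-2}{r-1}}du\leq\prod_{i\geq2}|\pi_iM|^{\frac1{r-1}},\\
|M|\leq\Big(\int|M_u|^2du\Big)^{\frac1r}\Big(\int|M_u|^{\frac{r-2}{r-1}}du\Big)^{\frac{r-1}r}.
\end{gather*}
Together these prove \eqref{eq sliced}.
\end{proof}

The next estimate on Macbeath regions is known (see \cite{BL}). We include a short proof.

\begin{lem}\label{lem macbeath}
Let $Q\subset\R^l$ be a convex body of volume $1$, where $l\leq n$, and put $u(y)=|Q\cap(2y-Q)|$. For $t>0$, the set $\{u\geq t\}$ is convex and has volume at least $1-Ct^{2/(l+1)}$.
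\end{lem}

\begin{proof}
Convexity follows from the Brunn--Minkowski inequality. Let $u_*$ be the corresponding function for the centred ball $Q_*$ of volume $1$. Since $u(y)=(1_Q*1_Q)(2y)$, we have $\int u=\int u_*$. Riesz's rearrangement inequality \cite[Theorem 3.7]{LL} gives $\int_Su\leq\int_{S_*}u_*$, where $S_*$ is the centred ball of volume $|S|$. Taking $S=\{u>2t\}$ yields $\int(u-2t)_+\leq\int(u_*-2t)_+$. Hence
\[t\,|Q\cap\{u<t\}|\leq\int_Q(2t-u)_+\leq\int_{Q_*}(2t-u_*)_+\leq2t\,|Q_*\cap\{u_*<2t\}|.\]
It remains to note that $u_*(y)\geq c\operatorname{dist}(y,\partial Q_*)^{(l+1)/2}$ on $Q_*$.
\end{proof}

Part (a) below is a convex version of the linear stability theorem of Ellis, Friedgut, Kindler and Yehudayoff \cite{EFKY}. Put $\chi_0=1+\sum_{i\geq2}(a_i+1)/2$, so that $\chi_0\geq2$.

\begin{lem}\label{lem LW}
Suppose that $|M|^{r-1}\geq(1-\epsilon)\prod_i|\pi_iM|$ with $0<\epsilon\leq c$. Then
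\begin{enumerate}
\item[(a)] there is a product $Q$ with $|M\triangle Q|\leq C\epsilon|M|$;
\item[(b)] there is a product $Q'\subset M$ with $|Q'|\geq(1-C\epsilon^{1/\chi_0})|M|$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $u\in E_i$, let $s_i(u)\in[0,1]$ be the volume of the section of $M$ over $u$, divided by $|\pi_iM|$. By \eqref{eq sliced}, with $i$ in the place of $1$, we have $\int s_i(1-s_i)\leq\epsilon\int s_i$. The set $Q_i=\{s_i\geq1/2\}$ is convex, and the cylinder $Z_i=Q_i+\pi_iM$ satisfies
\[|M\triangle Z_i|=|\pi_iM|\int\min(s_i,1-s_i)\leq2\epsilon|M|.\]
Let $Q=\sum_i Q_i$. Then $|M\setminus Q|\leq\sum_i|M\setminus Z_i|\leq2r\epsilon|M|$. Also
\[|Q|\,|M|^{r-1}\leq|Q|\prod_i|\pi_iM|=\prod_i|Z_i|\leq(1+2\epsilon)^r|M|^r.\]
These two bounds prove (a).

(b) Rescale so that all $|Q_i|=1$, and put $\eta=\epsilon^{1/\chi_0}$. For $i\geq2$ let
\[Q_i'=\{y:|Q_i\cap(2y-Q_i)|\geq\eta^{(a_i+1)/2}\}.\]
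By Lemma \ref{lem macbeath}, $|Q_i'|\geq1-C\eta$. Put $R=\sum_{i\geq2}Q_i'$ and $Q_1'=\{u\in E_1:R\subset M_u\}$. Then $Q_1'$ is convex, and $Q'=Q_1'+R$ lies in $M$.

Every point of $R$ is the centre of a symmetric subset of $\pi_1Q$ of volume at least $\eta^{\chi_0-1}$. A convex set that misses the centre misses at least half of this subset. Thus $|\pi_1Q\setminus M_u|\geq\eta^{\chi_0-1}/2$ for $u\notin Q_1'$, and
\[|Q_1\setminus Q_1'|\leq2\eta^{1-\chi_0}|Q\setminus M|\leq C\eta.\qedhere\]
\end{proof}

\section{B\'ezout type inequality}\label{sec proof}

\subsection{Proof of Theorem \ref{main thrm}: using Okounkov bodies}
A convex body $\Delta\subset\R_+^m$ is \emph{anti-blocking} if it contains the box $[0,v]=\prod_j[0,v_j]$ whenever $v\in\Delta$. For $S\subset[m]$, let $\pi_S$ delete the coordinates indexed by $S$. For $u\in\R^p$, let $\Delta_u=\{w:(u,w)\in\Delta\}$.

\begin{prop}\label{prop ok}
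Let $A,B_1,\dots,B_m$ be very ample divisors on a smooth irreducible complex projective variety $X$ of dimension $m$. Write $B_S=\prod_{j\in S}B_j$ and $N=B_1\cdots B_m$. There is an anti-blocking body $\Delta\subset\R^m_+$ with non-empty interior such that:
\begin{enumerate}
\item[(a)] for $S\subsetneq[m]$,
\[N\,(m-\#S)!\,|\pi_S\Delta|\leq B_S\cdot A^{m-\#S},\]
with equality if $S=[l]$ for some $0\leq l<m$;
\item[(b)] for $1\leq p<m$, $b=m-p$ and $u\in\R^p_+$,
\[N\,b!\,|\Delta_u|\leq(B_{[p]}\cdot A^b)\,(1-\kappa u_p)_+^b,\qquad\kappa=\frac{B_{[p]}\cdot B_p\cdot A^{b-1}}{B_{[p]}\cdot A^b}.\]
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the generic flag.} Choose a basis $\sigma_{j0},\sigma_{j1},\dots$ of $H^0(X,B_j)$ and indeterminates $t_{jl}$, and let $\F=\C(t_{jl})$. Let $Y_S\subset X_\F$ be the common zero scheme of the sections $\varphi_j=\sum_lt_{jl}\sigma_{jl}$, $j\in S$. It is the generic fibre, over the space of coefficients, of an incidence variety which is a vector bundle over $X$. So $Y_S$ is smooth and integral, of dimension $m-\#S$. By Bertini's theorem it is geometrically integral if $S\neq[m]$. The scheme $Y_{[m]}$ is a single closed point $o$, of degree $N$ over $\F$. Put
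\[z_j=t_{j0}+\sum_{l\geq1}t_{jl}\,\sigma_{jl}/\sigma_{j0},\qquad\K=\C(X)(t_{jl}:l\geq1).\]
The point $o$ lies over the generic point of $X$, and its local ring is $\K[z_1,\dots,z_m]_{(z_1,\dots,z_m)}$. Its residue field $\K$ is thereby an extension of $\F$ of degree $N$.

Trivialize $B_j$ at $o$ by $\sigma_{j0}$, and $A$ by a non-zero section defined over $\C$. Let $L$ be an integral combination of these divisors. A non-zero section $s\in H^0(Y_S,L)$ is then a non-zero power series over $\K$ in the $z_j$, $j\notin S$. Let $\nu(s)$ be its lexicographically least exponent, and let $\Gamma(S,L)$ be the set of these values. Fix $q_0$ such that $H^0(X_\F,q_0A)\to\K$ is onto. Then
\begin{equation}\label{eq count}
h^0(Y_S,L)\leq N\cdot\#\Gamma(S,L)\leq h^0(Y_S,L+q_0A).
\end{equation}
For the first inequality, leading coefficients embed each graded piece of the $\nu$-filtration $\F$-linearly in $\K$. For the second, take one section for each value, and multiply it by $N$ sections of $q_0A$ whose residues form an $\F$-basis of $\K$. The products are linearly independent.

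\emph{Step 2: the body.} Put $\Gamma_q=\Gamma(\emptyset,qA)$, so that $\Gamma_q+\Gamma_{q'}\subset\Gamma_{q+q'}$. The derivation $\partial/\partial t_{j0}$ preserves $H^0(X,qA)\otimes_\C\F$, and acts on power series as $\partial/\partial z_j$. If $\nu(s)=v$ and $v_j>0$, then $\nu(\partial s/\partial z_j)=v-e_j$. Hence $\Gamma_q$ is closed under decreasing coordinates in $\mathbb Z_{\geq0}^m$. For any finite set $\Gamma$ with this property, $\bigcup_{v\in\Gamma}[0,v]$ has volume at most $\#\Gamma$.

From now on $q\to\infty$ through factorials. The sets $\Omega_q=\bigcup_{v\in\Gamma_q}[0,v/q]$ increase, and their union $\Omega$ is closed under taking midpoints. Its closure $\Delta$ is convex, and contains $[0,v]$ along with $v$. It has non-empty interior, because $qA-B_j$ is effective for large $q$, and so $e_j\in\Gamma_q$. An interior point of $\Delta$ is dominated coordinatewise by a point of $\Omega$, and hence lies in $\Omega$. In the same way, the interior of $\pi_S\Delta$ lies in $\pi_S\Omega$.

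\emph{Step 3: projections.} Given $v\in\Gamma_q$, replace its coordinates in $S$ by zero. A section with this new value restricts to a section on $Y_S$ with value $\pi_Sv$. Thus $\pi_S\Gamma_q\subset\Gamma(S,qA)$, and \eqref{eq count} gives
\[N|\pi_S\Omega_q|\leq q^{\#S-m}\,h^0(Y_S,(q+q_0)A).\]
The inequality in (a) follows by asymptotic Riemann--Roch. In particular $|\Delta|<\infty$, so $\Delta$ is compact.

Let $S=[l]$. For large $q$, every section of $qA$ on $Y_S$ extends to $X_\F$. Since the order is lexicographic, $\{0\}\times\Gamma(S,qA)\subset\Gamma_q$. Therefore
\[h^0(Y_S,qA)\leq N\cdot\#(q\,\pi_S\Delta\cap\mathbb Z^{m-l}),\]
which gives the reverse inequality.

\emph{Step 4: sections.} Put $Y=Y_{[p]}$. Let $s\in H^0(X_\F,qA)$ have value $(v,w)$, with $v\in\mathbb Z^p$. For $j=1,\dots,p$ in turn, divide by $\varphi_j^{v_j}$ and restrict to $Y_{[j]}$. The division is possible because $Y_{[j]}$ is a prime divisor of $Y_{[j-1]}$ through $o$. Then multiply by $\prod_{j<p}\sigma_{j0}^{v_j}$. This shows that $w\in\Gamma([p],qA-v_pB_p)$.

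Let $u$ be a rational interior point of the projection of $\Delta$ to $\R^p$. The interior of $\Delta_u$ lies in the section of $\Omega$ over $u$. Taking $v=qu$, we get from \eqref{eq count} and the continuity of the volume of divisors
\[N\,b!\,|\Delta_u|\leq\limsup_q\frac{b!}{q^b}\,h^0\big(Y,q(A-u_pB_p)+q_0A\big)\leq\vol_Y(A-u_pB_p).\]
The function $t\mapsto\vol_Y(A-tB_p)^{1/b}$ is concave on the interval where it is positive (apply \cite[Theorem 11.4.9]{Laz} over $\overline\F\cong\C$). Near $t=0$ it equals $(B_{[p]}\cdot(A-tB_p)^b)^{1/b}$. Bounding it by its tangent at $0$ proves (b) for these $u$. The remaining $u$ follow from the concavity of $u\mapsto|\Delta_u|^{1/b}$ on the projection.
\end{proof}

Now we prove inequalities \eqref{eq main} and \eqref{eq profile}.

\begin{proof}
We may take $k=1$. Put $p=a_1$ and $b=m-p$. The quantities $\beta,\theta_1$ are continuous, and invariant under dilation of each body. Approximate the bodies by rational polytopes, choose a smooth projective toric variety whose fan refines their normal fans, add a small multiple of an ample polytope to each, and clear denominators. We may thus assume that the bodies correspond to very ample divisors, whose intersection numbers are $n!$ times the mixed volumes \cite[Section 5.4]{Ful}.

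Let $A$ correspond to $D$, and let $X$ be the intersection of $n-m$ general members of its linear system. Split $[m]$ into consecutive blocks $S_1,\dots,S_r$ of sizes $a_1,\dots,a_r$, and let $B_j$ correspond to $K_i$ for $j\in S_i$. On $X$ we have
\begin{equation}\label{eq beta alg}
\beta=\frac{N\,(A^m)^{r-1}}{\prod_i(B_{S_i}\cdot A^{m-a_i})}.
\end{equation}

Take $\Delta$ and $\kappa$ from Proposition \ref{prop ok}. Let $U$ be the projection of $\Delta$ to $\R^p$, and let $\tau=\max_{u\in U}u_p$. Put
\[w=\frac{B_{[p]}\cdot A^b}{N\,b!},\qquad s(u)=\frac{|\Delta_u|}{w},\qquad g(t)=s(te_p).\]
On $\R_+^p$, the function $s$ is non-increasing in each coordinate and has convex superlevel sets. As $\Delta$ is anti-blocking, $|\pi_{[p-1]}\Delta|=w\int_0^\tau g$. So the proposition gives $\kappa\tau\leq1$ and
\begin{equation}\label{eq s}
s(u)\leq(1-\kappa u_p)^b\ \text{ on }U,\qquad\kappa\int_0^\tau g=\frac{\theta_1}{b+1}.
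\end{equation}

Let $h(t)=\int_{\R_+^{p-1}}s(v,t)\,dv$, $H(t)=\int_t^\tau h$ and $G(t)=\int_t^\tau g$. Fix $0\leq t<\tau$. For $0<\alpha<g(t)$, comparison of a convex set with an inscribed pyramid gives
\[|\{u:s(u)>\alpha,\ u_p\geq t\}|\geq\frac1p\,|\{v:s(v,t)>\alpha\}|\cdot|\{t'\geq t:g(t')>\alpha\}|.\]
The two factors on the right are non-increasing in $\alpha$. Their integrals over $(0,g(t))$ are $h(t)$ and $G(t)$. Chebyshev's integral inequality yields
\[H(t)\geq\frac{h(t)G(t)}{p\,g(t)}.\]
This says that $(\log H)'\geq p(\log G)'$ almost everywhere. Hence $H(t)/H(0)\geq(G(t)/G(0))^p$.

On the other hand, by \eqref{eq s},
\[1-s(u)\geq b\kappa\int_0^{u_p}(1-\kappa t)^{b-1}dt\geq b\kappa\int_0^{u_p}g(t)\,dt.\]
Multiplying by $s(u)$ and integrating, we obtain
\[\int_U s(1-s)\geq b\kappa\int_0^\tau gH\geq\frac{b\kappa\,G(0)H(0)}{p+1}=\frac{b\,\theta_1}{(p+1)(b+1)}\int_U s.\]
Together with Lemma \ref{lem sliced}, this gives
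\[|\Delta|^{r-1}\leq\Big(1-\frac{b\,\theta_1}{(p+1)(b+1)}\Big)\,w\prod_{i\geq2}|\pi_{S_i}\Delta|.\]
Now insert $|\Delta|=A^m/(N\,m!)$ and the bounds of Proposition \ref{prop ok}(a). By \eqref{eq beta alg}, the result is \eqref{eq main}.

Let $r=2$, so that $U=\pi_{S_2}\Delta$. By \eqref{eq s}, $\theta_1\leq1-(1-\kappa\tau)^{b+1}$. Thus $\kappa\tau\geq\varepsilon$, and $s(u)\leq(1-\varepsilon u_p/\tau)^b$. The set $U\cap\{u_p\geq t\tau\}$ contains $(1-t)U+t\tau e_p$, so its volume is at least $(1-t)^p|U|$. Since $(1-\varepsilon t)^b$ is non-increasing on $[0,1]$, it follows that
\[|\Delta|=w\int_Us\leq w\,|U|\int_0^1p(1-t)^{p-1}(1-\varepsilon t)^b\,dt.\]
The same substitution gives \eqref{eq profile}.
\end{proof}

\subsection{Proof of Theorem \ref{thrm stability}: using Berwald's inequality}
The hypothesis and each of the conclusions are affinely invariant. We take $\delta_0$ as small as the argument requires.

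\begin{proof}
\emph{Step 1: flattening the $K_i$.} Let $\B$ be the unit ball. By John's theorem we may assume that $\B\subset D\subset n\B$ and $\mathcal E_i\subset K_i\subset n\mathcal E_i$, where $\mathcal E_i$ is a centred ellipsoid with semi-axes $\alpha_{i,1}\geq\dots\geq\alpha_{i,n}\geq0$. Comparing ellipsoids with boxes and expanding by multilinearity gives
\begin{gather}
V(K_i^j,D^{n-j})\asymp\alpha_{i,1}\cdots\alpha_{i,j},\label{eq axes}\\
V(\mathcal E_1^{j_1},\dots,\mathcal E_r^{j_r},\B^{n-j_1-\dots-j_r})\leq C\prod_i\alpha_{i,1}\cdots\alpha_{i,j_i}.\label{eq axes2}
\end{gather}
Thus $\rho_i\asymp\alpha_{i,a_i}$ and $\theta_i\asymp\alpha_{i,a_i+1}/\alpha_{i,a_i}$. By \eqref{eq main}, $\theta_i\leq C\delta$, and so $\alpha_{i,a_i+1}\leq C\delta\rho_i$.

Let $E_i$ be spanned by the $a_i$ longest axes of $\mathcal E_i$, and let $L_i$ be the orthogonal projection of $K_i$ to $E_i$. Both $K_i$ and $L_i$ lie in $n\mathcal E_i$, and their Hausdorff distance is at most $C\delta\rho_i$. This proves the inclusion in (i).

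Put $v_i=V(K_i^{a_i},D^{n-a_i})$, and replace the copies of $K_i$ by $L_i$ one at a time. By monotonicity, \eqref{eq axes} and \eqref{eq axes2}, each replacement changes $v_i$ by at most $C\delta v_i$, and changes $V(K_1^{a_1},\dots,K_r^{a_r},D^d)$ by at most $C\delta\prod_jv_j$. Hence
\begin{equation}\label{eq L}
\beta(L_1,\dots,L_r;D)\geq(1-C\delta)c_a>0.
\end{equation}
In particular the sum of the $E_i$ is direct. After a linear map we may assume that this frame is orthogonal. If $d=0$, then (ii) and (iii) follow from \eqref{eq flat} and Lemma \ref{lem LW}. Assume from now on that $d\geq1$.

\emph{Step 2: normalization.} We use the notation of \eqref{eq flat}. Dilating $E^\perp$ and each $E_i$ separately, we arrange that $|P|=1$ and $I_{m-a_i}(g_i)=1$ for all $i$. The weights $w_i=(m-a_i)/(m(r-1))$ have sum $1$. Put $g=\prod_ig_i^{w_i}$. The Loomis--Whitney inequality for $D_x$ says that $f\leq g$. For $q\in\{m-1,m\}$, the inequalities of H\"older and Berwald give $I_q(g)\leq\prod_iI_q(g_i)^{w_i}\leq1$. Together with \eqref{eq flat} and \eqref{eq L}, this yields
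\begin{equation}\label{eq near}
I_{m-1}(f)\leq1,\qquad1-C\delta\leq I_m(f)\leq1,\qquad\int_P(g^m-f^m)\leq C\delta.
\end{equation}

\emph{Step 3: a large section.} Put $\mu=\max f$ and $\eta=\delta^{1/\chi}$. We claim that $\mu\geq1-C\eta$, and may assume that $\mu<1$. The function $\psi(t)=|\{f\geq t\}|^{1/d}$ is concave on $[0,\mu]$, equals $1$ at $0$, and vanishes for $t>\mu$. So there is $t_0\in[0,\mu]$ such that $\phi(t)=\psi(t)^d-(1-t)^d$ is non-negative on $[0,t_0)$ and non-positive on $(t_0,1]$. By \eqref{eq near},
\[\int_0^1t^{m-2}\phi(t)\,dt\leq0,\qquad\int_0^1t^{m-1}\phi(t)\,dt\geq-C\delta.\]
Consequently
\[C\delta\geq\int_0^1(t_0-t)t^{m-2}\phi(t)\,dt\geq\int_\mu^1(t-\mu)t^{m-2}(1-t)^d\,dt\geq c(1-\mu)^{d+2}.\]
The claim follows, because $\chi=d+\chi_0\geq d+2$.

\emph{Step 4: a large section that is nearly a product.} Let $f(x_0)=\mu$. By concavity, $f\geq1-C\eta$ on the set $(1-\eta)x_0+\eta P$, which has volume $\eta^d$. By \eqref{eq near}, this set contains a point $x$ with
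\[g(x)^m-f(x)^m\leq C\delta\eta^{-d}=C\eta^{\chi_0}.\]
For this point,
\[\frac{|D_x|^{r-1}}{\prod_i|\pi_iD_x|}=\Big(\frac{f(x)}{g(x)}\Big)^{m(r-1)}\geq1-C\eta^{\chi_0}.\]
Lemma \ref{lem LW}(b) gives a product $Q\subset D_x\subset D-x$ with $|Q|\geq1-C\eta$. By \eqref{eq proj} and \eqref{eq near},
\[V(Q^m,D^d)/|D|=|Q|/I_m(f)\geq1-C\eta.\]
This proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thrm equality} and Corollary \ref{main cor}}

\begin{proof}
Suppose that $K_i\subset E_i$ and that $D$ is a roof body over a product $Q$ in this frame. By Lemma \ref{lem roof} this property is invariant under linear maps, so we may take the frame to be orthogonal. Then $I_m(f)=|Q|$ and $I_{m-a_i}(g_i)=|\pi_iQ|$. Now \eqref{eq flat} gives $\beta=c_a$.

Conversely, suppose that $\beta=c_a$. By \eqref{eq main}, all $\theta_i$ vanish, so $\dim K_i=a_i$. The frame constructed in Step 1 above is then the family of direction spaces of the $K_i$, whatever $\delta>0$ we use. Let $\delta\to0$ in Theorem \ref{thrm stability}(ii), and apply Blaschke's selection theorem to the summands, translated to contain $0$. We obtain a sum $Q=\sum_i Q_i$, with $Q_i\subset E_i$, that lies in a translate of $D$ and satisfies $V(Q^m,D^d)=|D|$. Since this number is positive, $Q$ is a product. By Lemma \ref{lem roof}, the translate of $D$ is a roof body over $Q$.

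If only $\sup\beta=c_a$ is assumed, the same argument applies with frames depending on $\delta$. The limit summands have $\dim Q_i\leq a_i$, and $V(Q^m,D^d)>0$ forces $\dim Q=m$. So $Q$ is again a product in some frame.
\end{proof}

\subsection{B\'ezout type inequality in other settings}
The proof of Theorem \ref{main thrm} used toric geometry only to produce $X$. Approximation by ample rational classes therefore gives the following statement.

\begin{prop}
Let $K_1,\dots,K_r,D$ be nef real divisor classes on a smooth complex projective variety of dimension $n$, with $K_i^{a_i}\cdot D^{n-a_i}>0$ for all $i$. Then \eqref{eq main} holds, and so does \eqref{eq profile} when $r=2$, with mixed volumes replaced by intersection numbers.
\end{prop}

\begin{rmk}
One may also cut out $X$ by other divisors. Hence both inequalities remain true if, in every mixed volume including $\vol(D)$, we replace $n-m$ copies of $D$ by fixed convex bodies $C_1,\dots,C_{n-m}$, as long as the denominators are positive.
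\end{rmk}

\subsection{Optimal constants and exponents}\label{sec optimal}
The constant $c_a$ is attained, by Theorem \ref{thrm equality}. The remaining claims of optimality follow from three examples.

\begin{exmple}[The remainder, and the exponent in (i)]
By \eqref{eq lift}, passing from $D\subset\R^m$ to an iterated pyramid over $D$ in $\R^n$ preserves $\beta$ and the $\theta_i$. So let $n=m$, and number the bodies so that $k=1$; here $a_1$ need not be maximal. Put $p=a_1$, $b=m-p$, and write $\R^m=\R^{p-1}\times\R\times\R^b$. Let $W=[0,1]^{p-1}$ and $T=[0,1]^b=K_2+\dots+K_r$, where $K_i$ is a coordinate cube of dimension $a_i$. For $0<\varepsilon\leq1$ and $\eta>0$, put
\begin{align*}
K'&=\{(0,t,y):0\leq t\leq1,\ y\in\varepsilon(1-t)T\},\qquad K_1=\conv(K'\cup W),\\
D&=\{(v,t,y):0\leq t\leq1,\ v\in\eta(1-t)W,\ y\in(1-\varepsilon t)T\}.
\end{align*}
As $\eta\to0$, the body $D$ tends to $D'=K'+(1-\varepsilon)T$. In $\R\times\R^b$ we have
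\[|D'+xK'|=\frac{(1+\varepsilon x)^{b+1}-(1-\varepsilon)^{b+1}}{(b+1)\varepsilon}.\]
Since $K_1$ is a roof body over $K'$, formula \eqref{eq lift} gives
\[\theta_1\to1-(1-\varepsilon)^{b+1},\qquad V(K_1^p,D^b)\to\frac{(p-1)!\,b!}{m!}.\]
Put $\Phi_l=\int_0^1p(1-t)^{p-1}(1-\varepsilon t)^l\,dt$. The projection formula gives, for $i\geq2$,
\[V(K_1^{a_1},\dots,K_r^{a_r})=\frac{(p-1)!\,a_2!\cdots a_r!}{m!},\qquad\frac{|D|}{V(K_i^{a_i},D^{m-a_i})}=\binom m{a_i}\frac{\Phi_b}{\Phi_{b-a_i}}.\]
Therefore
\[\frac{\beta}{c_a}\to\prod_{i\geq2}\frac{\Phi_b}{\Phi_{b-a_i}}=1-\frac{b\,\varepsilon}{p+1}+O(\varepsilon^2).\]
The limit of $\theta_1$ is $(b+1)\varepsilon+O(\varepsilon^2)$, so the coefficient in \eqref{eq main} is optimal. For $r=2$ the limit of $\beta$ is $c_a\Phi_b$, which is the right side of \eqref{eq profile}, for every $\varepsilon$.

In particular, there are configurations with $\delta\asymp\theta_1$ arbitrarily small. If a translate of $K_1$ lies in $E_1+t\rho_1(D-D)$ with $\dim E_1=a_1$, then $\alpha_{1,a_1+1}\leq Ct\rho_1$ in the notation of \eqref{eq axes}. Thus $t\geq c\theta_1$, and the exponent in (i) is optimal.
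\end{exmple}

In the next two examples, the $K_i$ are unit balls or unit cubes in the coordinate frame. Any frame satisfying (i) is then carried to the coordinate frame by a linear map $\mathrm{Id}+O(\delta)$.

\begin{exmple}[The exponent in (ii)]
Let $a_1=\max_i a_i$, and let $K_i$ be the unit ball of $E_i$. Put
\[D_0=\conv\big((K_1+\dots+K_r)\cup\{e_{m+1},\dots,e_n\}\big).\]
This is the set of $(y_1,\dots,y_r,x)$ with $x\in\R_+^d$ and $\|y_i\|\leq1-\sum_lx_l$. For $\xi\in\Xi=[0,1/(2n)]^{a_1-1}$, let $\omega_i(\xi)$ be the unit vector of $E_i$ whose first $a_i-1$ coordinates are $\xi_1,\dots,\xi_{a_i-1}$ and whose last coordinate is positive. For small $\eta>0$ put
\[D=\Big\{(y,x)\in D_0:\ \sum_i\langle y_i,\omega_i(\xi)\rangle\leq r-\eta\ \text{ for all }\xi\in\Xi\Big\}.\]
A point of $D_0\setminus D$ has $\sum_lx_l<\eta$. For some $\xi$, it also has $1-\eta<\|y_i\|\leq1$ and $\|y_i-\omega_i(\xi)\|\leq\sqrt{2\eta}$ for all $i$. Covering $\Xi$ by cubes of side $\sqrt\eta$, we find
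\[|D_0\setminus D|\leq C\eta^{-(a_1-1)/2}\,\eta^d\prod_{i=1}^r\eta^{(a_i+1)/2}=C\eta^\chi.\]
The projection $P$ is unchanged, and $\pi_iD\subset\pi_iD_0$. By \eqref{eq flat}, the hypothesis of Theorem \ref{thrm stability} holds with $\delta=C\eta^\chi$.

Suppose that a product $Q=\sum_i Q_i$ in the coordinate frame lies in a section $D_x$. Then $Q_i\subset K_i$, and the support functions satisfy
\[\sum_i\big(1-h_{Q_i}(\omega_i(\xi))\big)\geq\eta\qquad\text{for all }\xi\in\Xi.\]
Each $\omega_i$ sends Lebesgue measure on $\Xi$ to a measure with bounded density on the sphere. So for some $i$, the spherical mean of $h_{Q_i}$ is at most $1-c\eta$. Urysohn's inequality gives $|Q_i|\leq(1-c\eta)|K_i|$, and by \eqref{eq proj},
\[V(Q^m,D^d)\leq(1-c\eta)|D_0|.\]
Replacing $|D_0|$ by $|D|$, or changing the frame by $O(\delta)$, costs only $O(\delta)=o(\eta)$. Hence the exponent $1/\chi$ is optimal.
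\end{exmple}

\begin{exmple}[The exponent in (iii)]
Let $m=n$, let the $K_i$ be coordinate cubes, and let $D=[0,1]^n\cap\{\sum_jx_j\geq\eta\}$. By \eqref{eq flat} we may take $\delta=C\eta^n$. Put $I=[\eta/(4n),\eta/(2n)]$, $J=[2\eta,3\eta]$, $p=a_1$ and $b=n-p$. The boxes $I^p\times J^b$ and $J^p\times I^b$ lie in $D$, while $I^p\times I^b$ misses $D$. This remains true after applying a linear map $\mathrm{Id}+O(\delta)$ to $D$. A product in the coordinate frame that covers nine tenths of each of the first two boxes covers more than half of the third. So every product $Q'$ in a frame satisfying (i) has $|D\triangle Q'|\geq c\eta^n\asymp\delta$.
\end{exmple}

\begin{rmk}
Two finer questions are not settled here. For $r\geq3$, we have the best linear bound in $\theta_k$, but not an exact curve like \eqref{eq profile}. For $m<n$, part (ii) says that all but a fraction $C\delta^{1/\chi}$ of $D$ is filled by translates of the sections $\lambda(x)Q$. The union of these translates need not be convex, and we do not determine the best exponent for the distance from $D$ to a convex roof body.
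\end{rmk}

\end{document}
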